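\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cs}{\mathfrak s}
\newcommand{\ct}{\mathfrak t}
\newcommand{\cu}{\mathfrak u}
\newcommand{\cR}{\mathfrak R}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}

\title{Integral Differentials on Semistable Hyperelliptic Curves via the Vandermonde Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a semistable hyperelliptic curve $y^2=f(x)$ over a local field of residue characteristic different from $2$. Kunzweiler used the cluster picture of $f$ to give a basis for the global sections of the dualising sheaf of the minimal regular model, and a generator for their top exterior power. We give a short proof of both results. No model is constructed. Integrality of a differential is tested by one Gauss valuation for each cluster, and the rest follows from the Vandermonde determinant.
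\end{abstract}

\section{Introduction}

Throughout, $K$ is a local field or, more generally, a field with a henselian discrete valuation $v$. We write $R$ for the valuation ring and $\pi$ for a uniformiser, with $v(\pi)=1$, and we extend $v$ to an algebraic closure $\bar K$. The residue field $k$ is perfect, of characteristic different from $2$.

Fix a hyperelliptic curve over $K$,
\[
C:\ y^2=f(x)=c_f\prod_{r\in\cR}(x-r),\qquad |\cR|\in\{2g+1,\,2g+2\},
\]
of genus $g\ge2$ and with semistable reduction. Its regular differentials are the forms
\[
\eta_P=P(x)\,\frac{dx}{2y},\qquad P\in K[x],\quad \deg P\le g-1 .
\]
The minimal regular model $\X/R$ determines an $R$-lattice
\[
M=H^0(\X,\omega_{\X/R})
\]
in this space, whose elements are the \emph{integral} differentials. Put $\omega=\eta_1\wedge\eta_x\wedge\dots\wedge\eta_{x^{g-1}}$ and choose $\lambda_C\in K^\times$ with $\det M=R\,\lambda_C\,\omega$. Kunzweiler \cite{Kun} found a basis of $M$ and a formula for $v(\lambda_C)$. The purpose of this note is to give a simpler proof of these two theorems.

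\subsection{Motivation}

The number $v(\lambda_C)$ is the local correction needed to compute the period of the Jacobian of $C$ in the Birch and Swinnerton-Dyer conjecture, see \cite{vB}. It depends only on $v(c_f)$ and the distances between the roots of $f$, but the proofs known to us all pass through an explicit model of $C$.

Kausz \cite[Proposition 5.5]{Kau} treated equations in a special normal form. Kunzweiler reduces the general formula for $v(\lambda_C)$ to that case by a series of M\"obius transformations, whose effect is tracked with the hyperelliptic discriminant. The basis is then obtained from this formula, a counting lemma for clusters, and the description of the minimal regular and stable models in \cite{DDMM}. Muselli \cite{Mus} extends the basis theorem to many curves that are not semistable, using regular models glued from the toric charts of \cite{Dok}. Kunzweiler and Wewers \cite{KW} compute $M$ for superelliptic curves from the valuations attached to a model with rational singularities, which they construct.

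Our proof needs none of these results. It uses only general properties of semistable curves, which are listed in Section \ref{sec:crit}.

\subsection{Results}

For a proper cluster $\cs\subseteq\cR$ we write $d_\cs$ for its depth, $\delta_\cs$ for its relative depth and $z_\cs$ for a centre. The smallest cluster containing $\cs$ and $\ct$ is $\cs\wedge\ct$, and $\nu_\cs=v(c_f)+\sum_{r\in\cR}d_{r\wedge\cs}$. The definitions are recalled in Section \ref{sec:cluster}.

We call a sequence of proper clusters $\cs_0,\dots,\cs_{g-1}$ \emph{greedy} if, for each $i$, the cluster $\cs_i$ maximises
\begin{equation}\label{eq:greedy}
\frac{\nu_\cs}{2}-d_\cs-\sum_{j<i}d_{\cs_j\wedge\cs}
\end{equation}
among all proper clusters $\cs$. Repetitions are allowed. We denote the maximal value by $e_i$ and put
\[
\mu_i=\pi^{e_i}\prod_{j<i}(x-z_{\cs_j})\,\frac{dx}{2y}.
\]

\begin{thm}[Theorem \ref{thm:basis}]\label{thm:basis-intro}
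Let $\cs_0,\dots,\cs_{g-1}$ be a greedy sequence with centres $z_{\cs_j}\in K$. Then the $e_i$ are integers and $(\mu_0,\dots,\mu_{g-1})$ is an $R$-basis of $H^0(\X,\omega_{\X/R})$.

Centres in $K$ exist whenever $k$ is algebraically closed and ties between nested clusters are decided in favour of the larger one.
\end{thm}

This contains \cite[Theorem 4.1]{Kun}. The equation need not be integral, and the rule for ties plays no role in the first assertion. The next statement is \cite[Theorem 3.1]{Kun}.

\begin{thm}[Theorem \ref{thm:lambda}]\label{thm:lambda-intro}
With sums taken over proper clusters,
\begin{align*}
8\,v(\lambda_C)={}&4g\,v(c_f)+\sum_{\substack{\cs\ne\cR\\|\cs|\text{ even}}}\delta_\cs(|\cs|-2)|\cs|+\sum_{\substack{\cs\ne\cR\\|\cs|\text{ odd}}}\delta_\cs(|\cs|-1)^2\\
&+d_\cR\cdot\begin{cases}(|\cR|-2)|\cR|&\text{if }|\cR|=2g+2,\\(|\cR|-1)^2&\text{if }|\cR|=2g+1.\end{cases}
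\end{align*}
\end{thm}

Both theorems come from one criterion (Proposition \ref{prop:crit}). Let $v_\cs$ be the Gauss valuation of the smallest disc containing $\cs$. Then
\[
\eta_P\in M\iff v_\cs(P)\ge\frac{\nu_\cs}{2}-d_\cs\quad\text{for every proper cluster }\cs .
\]
The $\mu_i$ satisfy these inequalities by the choice of $e_i$, so $v(\lambda_C)\le\sum e_i$. Applying the same inequalities to the entries of a Vandermonde determinant gives the opposite bound.

\begin{ex}
For a prime $p\ge5$, consider the semistable curve of genus $3$ over $\QQ_p$ given by
\[
y^2=x(x^2-p^4)\cdot(x-1)(x-1-p)(x-1+p)(x-1-2p)\cdot(x+1).
\]
Its proper clusters are $\cR$, $\mathfrak a=\{0,\pm p^2\}$ and $\mathfrak b=\{1,1\pm p,1+2p\}$. The table lists the values of \eqref{eq:greedy}, with the choices boxed.
\[
\begin{array}{c|cc|ccc}
 &d_\cs&\nu_\cs&i=0&i=1&i=2\\\hline
\cR&0&0&0&0&\boxed{0}\\
\mathfrak a&2&6&\boxed{1}&-1&-1\\
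\mathfrak b&1&4&1&\boxed{1}&0
\end{array}
\]
With centres $z_{\mathfrak a}=0$ and $z_{\mathfrak b}=1$ we obtain the basis $p\frac{dx}{2y}$, $px\frac{dx}{2y}$, $x(x-1)\frac{dx}{2y}$, and $v(\lambda_C)=2$. The criterion describes the same lattice by the conditions $P\in\ZZ_p[x]$ and $P(0)\equiv P(1)\equiv0 \pmod p$.
\end{ex}

Several ideas in the proof come from earlier work. From \cite{Kun} we keep the rescaled coordinates at a cluster, the summation over relative depths, and the plan of recognising a basis by its determinant. Testing integrality with valuations is the point of view of \cite{KW}. Lemma \ref{lem:log} is an elementary case of a principle familiar from weight functions and K\"ahler seminorms \cite{MN,Tem}. Greedy sequences are a weighted form of Bhargava's $P$-orderings, and our use of the Vandermonde determinant is modelled on the proof in \cite{Bha} that a product of differences is divisible by a product of generalised factorials. Grinberg and Petrov \cite{GP} prove combinatorially that greedy sequences in weighted ultrametric spaces are optimal. In our setting this comes out of the argument.

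\subsection{Outline}

Section \ref{sec:cluster} fixes notation for clusters and Gauss valuations. Section \ref{sec:crit} proves the criterion. Theorem \ref{thm:lambda-intro} is deduced in Section \ref{sec:lambda}, and Theorem \ref{thm:basis-intro} in Section \ref{sec:basis}.

\section{Cluster Pictures}\label{sec:cluster}

We use the terminology of \cite{DDMM}. For $z\in\bar K$ and $t\in\RR$, let $D(z,t)$ be the disc $\{a\in\bar K: v(a-z)\ge t\}$.

\begin{defn}
\begin{enumerate}[(i)]
\item A \emph{cluster} is a non-empty intersection of $\cR$ with a disc. It is \emph{proper} if it has at least two elements.
\item A proper cluster $\cs$ has \emph{depth} $d_\cs=\min_{r,r'\in\cs}v(r-r')$. The smallest disc containing it is $D_\cs=D(r,d_\cs)$, for any $r\in\cs$. A \emph{centre} $z_\cs$ is any point of $D_\cs$.
\item The \emph{parent} of a proper cluster $\cs\ne\cR$ is the smallest cluster $\cs'\supsetneq\cs$. The \emph{relative depth} of $\cs$ is $\delta_\cs=d_\cs-d_{\cs'}>0$. We also put $\delta_\cR=d_\cR$, which may have either sign.
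\end{enumerate}
\end{defn}

Two discs are either nested or disjoint. Considering the two cases gives, for proper clusters $\cs$ and $\ct$,
\begin{equation}\label{eq:wedge}
d_{\cs\wedge\ct}=\min\{d_\cs,\ d_\ct,\ v(z_\cs-z_\ct)\}.
\end{equation}
Moreover, as in \cite[Remark 2.2]{Kun},
\begin{equation}\label{eq:tele}
d_{\cs\wedge\ct}=\sum_{\cu\supseteq\cs\cup\ct}\delta_\cu,\qquad \nu_\cs=v(c_f)+\sum_{\cu\supseteq\cs}\delta_\cu|\cu|,
\end{equation}
where $\cu$ runs over proper clusters. The first sum telescopes, also when $\ct$ is a single root, and adding it over all roots gives the second.

The \emph{Gauss valuation} $v_{z,t}$ on $\bar K[x]$ is defined by
\[
v_{z,t}\Big(\sum_n a_n(x-z)^n\Big)=\min_n\,\{v(a_n)+nt\}.
\]
By Gauss's lemma it is additive on products, so
\begin{equation}\label{eq:gauss}
v_{z,t}\Big(c\prod_l(x-b_l)\Big)=v(c)+\sum_l\min\{t,\,v(z-b_l)\}.
\end{equation}
In particular it depends only on the disc $D(z,t)$. We write $v_\cs$ for the Gauss valuation of $D_\cs$. From \eqref{eq:gauss} and \eqref{eq:wedge} we get
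\begin{equation}\label{eq:vs}
v_\cs(f)=\nu_\cs,\qquad v_\cs(x-z_\ct)\ge d_{\cs\wedge\ct}.
\end{equation}

\section{A Criterion for Integrality}\label{sec:crit}

Fix a finite separable extension $K'/K$ which contains $\cR$ and whose value group contains every $\nu_\cs/2$. Let $R'$ be its valuation ring. We keep the normalisation of $v$. For $t\in v(K'^\times)$, the symbol $\pi^t$ denotes an element of $K'$ of valuation $t$, namely the usual power if $t\in\ZZ$. From now on centres are taken in $K'$. Put
\[
\X'=\X\times_RR',\qquad M'=H^0(\X',\omega_{\X'/R'}).
\]
The scheme $\X'$ need not be regular. For $P\in K'[x]$, $r\in\cR$ and $t\in\RR$, let
\[
h_P(r,t)=v_{r,t}(P)+t-\tfrac12v_{r,t}(f).
\]

\begin{prop}\label{prop:crit}
For $P\in K'[x]$ of degree at most $g-1$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\eta_P\in M'$.
\item $v_\cs(P)\ge\nu_\cs/2-d_\cs$ for every proper cluster $\cs$.
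\item $h_P(r,t)\ge0$ for all $r\in\cR$ and $t\in\RR$.
\end{enumerate}
\end{prop}

Since $C$ has semistable reduction, $\X$ is a semistable curve over $R$ \cite[Theorem 10.3.34]{Liu}. We use the following standard consequences.
\begin{enumerate}
\item[(S1)] $\X'$ is semistable and normal \cite[Proposition 10.3.15]{Liu}. In particular it is smooth over $R'$ at the generic points of its special fibre.
\item[(S2)] The sheaf $\omega_{\X'/R'}$ is invertible, agrees with $\Omega^1_{\X'/R'}$ on the smooth locus, and is the pull-back of $\omega_{\X/R}$. Hence $M'=M\otimes_RR'$ by flat base change \cite[Section 6.4 and Corollary 5.2.27]{Liu}.
\item[(S3)] Each point of $\X'$ has an \'etale neighbourhood which is \'etale over $R'[a,b]/(ab-c)$ for some non-zero $c\in R'$. At a smooth point one can take $c=1$; for nodes see \cite[Tag 0CBY]{Stacks}. On such a neighbourhood $da/a$ generates the dualising sheaf \cite[Corollary 6.4.14]{Liu}.
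\end{enumerate}

Call a discrete valuation ring $\OO$ \emph{smooth} if it dominates $R'$ and is a localisation of a smooth $R'$-algebra. Then $\Omega_\OO:=\Omega^1_{\OO/R'}$ is free, and a uniformiser of $R'$ is a uniformiser of $\OO$. So every non-zero element $u$ of the fraction field is a constant times a unit of $\OO$, and therefore
\begin{equation}\label{eq:dlog}
du/u\in\Omega_\OO .
\end{equation}
We normalise the valuation of $\OO$ so that it extends $v$.

\begin{lem}\label{lem:log}
If $\OO$ is a smooth discrete valuation ring with fraction field $K'(C)$, then $M'\subseteq\Omega_\OO$.
\end{lem}

\begin{proof}
As $\X'$ is proper, the inclusion of its generic point extends to a morphism $\Spec\OO\to\X'$. Let $U$ be a neighbourhood as in (S3) of the image of the closed point. Let $\OO_1$ be the local ring of $U\times_{\X'}\Spec\OO$ at a point above the closed point. It is a localisation of an \'etale $\OO$-algebra, so it is again a smooth discrete valuation ring, and $\Omega_{\OO_1}=\OO_1\otimes_\OO\Omega_\OO$.

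By (S3), any $\eta\in M'$ is an $\OO_1$-multiple of $da/a$, and so lies in $\Omega_{\OO_1}$ by \eqref{eq:dlog}. Since $\OO_1\cap K'(C)=\OO$, it lies in $\Omega_\OO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
(a)$\Rightarrow$(b). In the coordinates $X=(x-z_\cs)/\pi^{d_\cs}$ and $Y=y/\pi^{\nu_\cs/2}$, the curve has an equation $Y^2=F(X)$. Since $v_\cs(f)=\nu_\cs$, the polynomial $F$ lies in $R'[X]$ and has non-zero reduction. As $2$ is a unit, the algebra $R'[X,Y,Y^{-1}]/(Y^2-F)$ is \'etale over $R'[X]$, and its special fibre is non-empty. Let $\OO$ be its local ring at a generic point of that fibre. This is a smooth discrete valuation ring whose valuation restricts to $v_\cs$ on $K'[x]$. We have $\Omega_\OO=\OO\,dX$, and $2Y$ is a unit in $\OO$. By Lemma \ref{lem:log},
\[
\eta_P=\frac{\pi^{d_\cs}P}{\pi^{\nu_\cs/2}}\cdot\frac{dX}{2Y}
\]
lies in $\Omega_\OO$, which is the inequality in (b).

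\smallskip
(b)$\Rightarrow$(c). Fix $r\in\cR$ and write $P=\sum_{n=0}^{g-1}a_n(x-r)^n$. Then $h_P(r,t)$ is the minimum of the functions
\[
\phi_n(t)=v(a_n)+(n+1)t-\tfrac12v_{r,t}(f)\qquad(a_n\ne0).
\]
By \eqref{eq:gauss}, $\phi_n$ is continuous and piecewise linear, with breaks at the points $v(r-r')$ for roots $r'\ne r$. Its slope is $n+1-|\cR|/2<0$ for $t\ll0$ and $n+\frac12>0$ for $t\gg0$. So it attains its minimum at a break $v(r-r')$. This is the depth of the proper cluster $\cs=r\wedge r'$, of which $r$ is a centre. Hence, for all $t$,
\[
\phi_n(t)\ge\phi_n(d_\cs)\ge v_\cs(P)+d_\cs-\nu_\cs/2\ge0 .
\]

(c)$\Rightarrow$(a). Let $\Gamma$ be a component of the special fibre of $\X'$. By (S1) the local ring $\OO_\Gamma$ at its generic point is a smooth discrete valuation ring. Let $w$ be its valuation. Choose a root $r=r_\Gamma$ for which $w(x-r)$ is largest, and call this value $t=t_\Gamma$. For every root $r'$ we have
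\[
w(x-r')=\min\{t,\,v(r-r')\}.
\]
Indeed, this is automatic if $t\ne v(r-r')$, and otherwise it follows from the maximality of $t$. Thus $w(y)=\frac12w(f)=\frac12v_{r,t}(f)$. Expanding $P$ in powers of $x-r$ shows that $w(P)\ge v_{r,t}(P)$. Now write
\[
\eta_P=\frac{(x-r)P}{2y}\cdot\frac{d(x-r)}{x-r}.
\]
The first factor has valuation at least $h_P(r,t)$, and the second lies in $\Omega_{\OO_\Gamma}$ by \eqref{eq:dlog}. The form $\eta_P$ is regular on the generic fibre. On a normal scheme, a rational section of an invertible sheaf is regular as soon as it is regular in codimension one. Therefore
\begin{equation}\label{eq:comp}
h_P(r_\Gamma,t_\Gamma)\ge0\ \text{ for all }\Gamma\quad\Longrightarrow\quad\eta_P\in M'.
\end{equation}
In particular (c) implies (a).
\end{proof}

\section{A Basis for $\det H^0(\X,\omega_{\X/R})$}\label{sec:lambda}

For any sequence $T=(\ct_0,\dots,\ct_{g-1})$ of proper clusters, put
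\[
E(T)=\sum_i\Big(\frac{\nu_{\ct_i}}2-d_{\ct_i}\Big)-\sum_{j<i}d_{\ct_j\wedge\ct_i}.
\]
For a greedy sequence this is $e_0+\dots+e_{g-1}$.

\begin{thm}\label{thm:lambda}
Every greedy sequence maximises $E$, and
\[
v(\lambda_C)=\max_TE(T)=\frac g2\,v(c_f)+\frac12\sum_{\cu\text{ proper}}\delta_\cu\left\lfloor\frac{(|\cu|-1)^2}{4}\right\rfloor .
\]
\end{thm}

This gives Theorem \ref{thm:lambda-intro}, because $\delta_\cR=d_\cR$ and $4\lfloor(m-1)^2/4\rfloor$ equals $(m-2)m$ for even $m$ and $(m-1)^2$ for odd $m$.

\begin{proof}
\textbf{Claim 1:} \emph{For a greedy sequence with any centres in $K'$, the forms $\mu_i$ lie in $M'$, and $v(\lambda_C)\le\sum_i e_i$.}

By \eqref{eq:vs} and the definition of $e_i$, every proper cluster $\cs$ satisfies
\[
v_\cs\Big(\pi^{e_i}\prod_{j<i}(x-z_{\cs_j})\Big)\ge e_i+\sum_{j<i}d_{\cs_j\wedge\cs}\ge\frac{\nu_\cs}2-d_\cs .
\]
So $\mu_i\in M'$ by Proposition \ref{prop:crit}. Since $\prod_{j<i}(x-z_{\cs_j})$ is monic of degree $i$,
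\begin{equation}\label{eq:det}
\mu_0\wedge\dots\wedge\mu_{g-1}=\pi^{e_0}\cdots\pi^{e_{g-1}}\,\omega .
\end{equation}
This element lies in $\det M'=R'\lambda_C\,\omega$, which proves the claim.

\medskip
\textbf{Claim 2:} \emph{$v(\lambda_C)\ge E(T)$ for every sequence $T$.}

Let $\eta_{Q_0},\dots,\eta_{Q_{g-1}}$ be a basis of $M$ with exterior product $\lambda_C\,\omega$. The matrix of coefficients of the polynomials $Q_i$ has determinant $\lambda_C$. For variables $x_0,\dots,x_{g-1}$, Vandermonde's identity therefore gives
\[
\det\big(Q_i(x_j)\big)_{i,j}=\lambda_C\prod_{j<i}(x_i-x_j).
\]
Substitute $x_j=z_{\ct_j}+\pi^{d_{\ct_j}}X_j$ and apply the Gauss valuation of $K'[X_0,\dots,X_{g-1}]$, that is, the least valuation of a coefficient. The entry $Q_i(x_j)$ has valuation $v_{\ct_j}(Q_i)$, which is at least $\nu_{\ct_j}/2-d_{\ct_j}$ by Proposition \ref{prop:crit}. The factor $x_i-x_j$ has valuation exactly $d_{\ct_j\wedge\ct_i}$ by \eqref{eq:wedge}. Hence
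\[
\sum_j\Big(\frac{\nu_{\ct_j}}2-d_{\ct_j}\Big)\le v(\lambda_C)+\sum_{j<i}d_{\ct_j\wedge\ct_i},
\]
as claimed. Claims 1 and 2 together show that $v(\lambda_C)=\max_TE(T)$ and that every greedy sequence attains the maximum.

\medskip
\textbf{Claim 3:} \emph{The maximum has the stated value.}

Let $n_\cu$ be the number of indices $i$ with $\ct_i\subseteq\cu$. There are $n_\cu(n_\cu+1)/2$ pairs $j\le i$ with $\ct_j\cup\ct_i\subseteq\cu$, so \eqref{eq:tele} gives
\[
2E(T)=g\,v(c_f)+\sum_{\cu\text{ proper}}\delta_\cu\,n_\cu\,(|\cu|-1-n_\cu).
\]
The term $\cu=\cR$ does not depend on $T$, and in all other terms $\delta_\cu>0$. Two integers with sum $|\cu|-1$ have product at most $\lfloor(|\cu|-1)^2/4\rfloor$, with equality if they differ by at most one. It remains to find one $T$ for which equality holds for all $\cu$, including $\cR$.

As clusters are nested or disjoint, we can number the roots $r_1,r_2,\dots$ so that each cluster consists of consecutive roots. Take
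\[
T=(r_2\wedge r_3,\ r_4\wedge r_5,\ \dots,\ r_{2g}\wedge r_{2g+1}).
\]
The indices $l$ with $r_l,r_{l+1}\in\cu$ are $|\cu|-1$ consecutive integers between $1$ and $2g+1$. Of these, $n_\cu$ are even and $|\cu|-1-n_\cu$ are odd. So these two numbers differ by at most one.
\end{proof}

\section{A Basis for $H^0(\X,\omega_{\X/R})$}\label{sec:basis}

It remains to descend from $R'$ to $R$.

\begin{thm}\label{thm:basis}
Let $\cs_0,\dots,\cs_{g-1}$ be a greedy sequence.
\begin{enumerate}[(i)]
\item If the centres $z_{\cs_j}$ lie in $K$, then all $e_i$ are integers and $(\mu_0,\dots,\mu_{g-1})$ is an $R$-basis of $M$.
\item If $k$ is algebraically closed and ties between nested clusters are decided in favour of the larger one, then every $\cs_j$ has a centre in $K$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
The $\mu_i$ lie in $M'$ by Claim 1 above. By \eqref{eq:det} and Theorem \ref{thm:lambda}, their exterior product generates $\det M'$. So they form an $R'$-basis of $M'=M\otimes_RR'$.

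Express $\mu_i$ in an $R$-basis of $M$. Since $\mu_i$ belongs to a basis of $M'$, the least valuation of its coordinates is $0$. The form $\mu_i/\pi^{e_i}$ is defined over $K$, so its coordinates lie in $K$, and their least valuation is $-e_i$. Hence $e_i\in\ZZ$. The coordinates of the $\mu_i$ thus form a matrix in $\mathrm{GL}_g(R')\cap\mathrm{GL}_g(K)=\mathrm{GL}_g(R)$.
\end{proof}

Part (ii) only says that the centres can be chosen as (i) requires. In \cite{Kun} this is quoted from \cite[Lemma 4.2]{DDMM}. We include a direct argument to keep the note self-contained.

\begin{proof}[Proof of (ii)]
Suppose $|\cs|=2$. By \eqref{eq:tele}, the value of \eqref{eq:greedy} at the parent of $\cs$ exceeds its value at $\cs$ by $\delta_\cs\cdot\#\{j<i:\cs_j=\cs\}\ge0$. So $\cs$ is never chosen, and it suffices to find a centre in $K$ for each cluster $\cs$ of size $m\ge3$.

Number the roots so that each cluster consists of consecutive roots and $\cs=\{r_1,\dots,r_m\}$. Let
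\[
P=c\,(x-r_{m+2})(x-r_{m+4})\cdots,\qquad c\in K'^\times .
\]
Its degree is $\lfloor(|\cR|-m)/2\rfloor\le g-1$. The numbers $h_P(r_\Gamma,t_\Gamma)$ from the proof of Proposition \ref{prop:crit} lie in $v(K'^\times)$, because $t_\Gamma$ and $w(y)$ do. Choose $c$ so that the least of them is $0$. Then $\eta_P\in M'$ by \eqref{eq:comp}, so $h_P\ge0$ everywhere. Thus $h_P$ attains its minimum at $(r,t)=(r_\Gamma,t_\Gamma)$ for some component $\Gamma$.

By \eqref{eq:gauss}, away from its breaks the function $\tau\mapsto h_P(r,\tau)$ has slope $1+N_P-N_f/2$, where $N_P$ and $N_f$ count the zeros of $P$ and $f$ in $D(r,\tau)$. If this disc misses $\cs$, then $N_P\ge(N_f-1)/2$ and the slope is positive. If it contains $\cs$, then $N_P\le(N_f-m)/2$ and the slope is negative. So $D(r,t)$ is not disjoint from $D_\cs$, since decreasing $t$ slightly would lower $h_P$. Nor does it strictly contain $D_\cs$, since we could then take $r\in\cs$ and lower $h_P$ by increasing $t$ slightly. Hence $D(r,t)\subseteq D_\cs$.

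As $k$ is algebraically closed, $\X$ and $\X'$ have the same special fibre. Choose a smooth closed point of this fibre on $\Gamma$ at which the function $(x-r)/\pi^t\in\OO_\Gamma$ is regular. By Hensel's lemma it lifts to a point of $C(K)$. The $x$-coordinate of that point lies in $K\cap D(r,t)$, so it is a centre of $\cs$.
\end{proof}

\end{document}
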